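\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{BU}{Borsuk--Ulam theorem for $Z_p$}

\def\G{\mathcal{G}}
\def\hyp{\mathcal{H}}
\def\T{\mathcal{T}}
\def\KG{\operatorname{KG}}
\def\cd{\operatorname{cd}}
\def\ad{\operatorname{ad}}
\def\alt{\operatorname{alt}}

\title{A short proof of the Hajiabolhassan--Meunier bound for products of Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajiabolhassan and Meunier bounded from below the chromatic number of a categorical product of Kneser hypergraphs in terms of the colorability defects of the underlying hypergraphs. Their bound shows that usual Kneser hypergraphs of equal rank satisfy Zhu's version of Hedetniemi's conjecture. We give a short proof of it, for every rank and every number of factors. The vertices of each hypergraph are placed on a segment, which is cut into labeled intervals. For prime rank $p$, each factor has $p-1$ intervals of its own and shares the others with all the factors, and one application of the Borsuk--Ulam theorem for $Z_p$ yields a monochromatic edge. We also prove the stronger bound involving the alternation number.
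\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products and colorings}
All hypergraphs in this paper are finite. The {\em chromatic number} $\chi(\G)$ of a hypergraph $\G$ is the least number of colors needed to color its vertices without making an edge monochromatic. The {\em categorical product} $\G_1\times\cdots\times\G_t$, due to D\"orfler and Waller~\cite{DoWa80}, has vertex set $V(\G_1)\times\cdots\times V(\G_t)$, and its edges are the sets whose $\ell$th projection is an edge of $\G_\ell$ for every $\ell$. Pulling back a coloring along a projection shows that
\begin{equation}\label{eq:easy}
\chi(\G_1\times\cdots\times\G_t)\leq\min_{\ell}\chi(\G_\ell).
\end{equation}
Hedetniemi conjectured that equality holds for graphs, and Zhu~\cite{Zh92} extended the conjecture to hypergraphs. Since Shitov's counterexample~\cite{Sh19}, the question has been to find the families for which equality does hold.

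\subsection{Kneser hypergraphs}
Let $\hyp$ be a hypergraph with no empty edge and let $r\geq2$. The vertices of the {\em Kneser hypergraph} $\KG^r(\hyp)$ are the edges of $\hyp$, and $r$ of them form an edge when they are pairwise disjoint. We call $r$ its rank. The {\em usual} Kneser hypergraph $\KG^r(n,k)$ is obtained when the edges of $\hyp$ are all the $k$-subsets of $[n]=\{1,\ldots,n\}$.

A set of vertices of $\hyp$ is {\em independent} if it contains no edge. The {\em colorability defect} $\cd_r(\hyp)$ is the least number of vertices left uncovered by $r$ pairwise disjoint, possibly empty, independent sets. Alon, Frankl, and Lov\'asz~\cite{AlFrLo86} proved that
\begin{equation}\label{eq:afl}
\chi(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil\qquad\mbox{for $n\geq rk$.}
\end{equation}
The numerator is the defect of the underlying hypergraph, and K\v{r}\'i\v{z}~\cite{Kr92} showed that $\chi(\KG^r(\hyp))\geq\cd_r(\hyp)/(r-1)$ for every $\hyp$.

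\subsection{Main results}
Our purpose is to give a short proof of the following extension of K\v{r}\'i\v{z}'s bound.

\begin{theorem}[Hajiabolhassan and Meunier~\cite{HaMe16}]\label{thm:main}
For every integer $r\geq2$ and all hypergraphs $\hyp_1,\ldots,\hyp_t$ with no empty edge,
$$\chi\left(\KG^r(\hyp_1)\times\cdots\times\KG^r(\hyp_t)\right)\geq\frac{1}{r-1}\min_{\ell\in[t]}\cd_r(\hyp_\ell).$$
\end{theorem}

Together with \eqref{eq:easy} and \eqref{eq:afl}, it settles Zhu's conjecture for usual Kneser hypergraphs of equal rank.

\begin{corollary}[\cite{HaMe16}]\label{cor:main}
Equality holds in \eqref{eq:easy} when $\G_\ell=\KG^r(n_\ell,k_\ell)$ with $n_\ell\geq rk_\ell$ for all $\ell$.
\end{corollary}

The proof in~\cite{HaMe16} reduces to a prime rank $p$ and applies the $Z_p$-Tucker lemma~\cite{Zi02,Me11}. Most of the work lies in building and checking a labeling of signed vectors. That labeling is defined by cases, using a sum of maxima over subvectors, a sign map on tuples of subsets of $Z_p$, and a total order on the vertices of the product. Abyazi Sani, Alishahi, and Taherkhani~\cite{AbAlTa18} refined it to obtain colorful and equitable versions of the theorem. Daneshpajouh, Karasev, and Volovikov~\cite{DaKaVo} recovered Corollary~\ref{cor:main} for prime $r$ from a bound in terms of the co-index of a complex associated with each factor.

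Our proof needs no such labeling or complex. It is closest to Haviv's proof~\cite{Ha24} of the case $t=1$, where the vertices are laid on a segment that is then divided into $p$ parts, as in Alon's necklace theorem~\cite{Al87}. With few cuts, some part contains an edge. For a product, the obstacle is that this part depends on the factor. We remove it by giving each factor $p-1$ private intervals, in addition to intervals shared by all the factors. These extra parameters let us require that {\em every} part contain an edge of {\em every} factor. The aim of reaching that situation, and the observation that one color can then be ignored, are already in~\cite{HaMe16}. To our knowledge, the use of shared and private intervals (Lemma~\ref{lem:cover}) is new. The reduction to primes is the known one.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:alt} proves the stronger bound of~\cite{HaMe16} involving the alternation number. The only nonelementary result used in these proofs is the Borsuk--Ulam theorem for $Z_p$.

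\section{Proof of the main result}\label{sec:main}

\subsection{Plan of the proof}
From now on, hypergraphs have no empty edge. A {\em tuple} of $\hyp_1,\ldots,\hyp_t$ is an element of $E(\hyp_1)\times\cdots\times E(\hyp_t)$. Two tuples are {\em disjoint} if they are disjoint in every coordinate. For $r\geq2$, consider the following statement about all integers $C\geq1$ and all $\hyp_1,\ldots,\hyp_t$.
\begin{itemize}
\item[$(S_r)$] {\em If $\cd_r(\hyp_\ell)>(r-1)C$ for all $\ell$, then every coloring of the tuples with $C$ colors gives the same color to some $r$ pairwise disjoint tuples.}
\end{itemize}

\begin{lemma}\label{lem:nonprime}
The statements $(S_r)$ and $(S_s)$ together imply $(S_{rs})$.
\end{lemma}

\begin{lemma}\label{lem:prime}
The statement $(S_p)$ holds for every prime $p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that all the defects are positive, so that the product has a vertex and its chromatic number $C$ is at least $1$. By the two lemmas, $(S_r)$ holds. Any $r$ pairwise disjoint tuples form an edge of the product, so $\cd_r(\hyp_\ell)\leq(r-1)C$ for some $\ell$.
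\end{proof}

\subsection{Reduction to a prime rank}
This step goes back to~\cite{AlFrLo86,Kr92} and was adapted to products in~\cite{HaMe16}. We write $\hyp[A]$ for the hypergraph on $A$ formed by the edges of $\hyp$ contained in $A$.

\begin{proof}[Proof of Lemma~\ref{lem:nonprime}]
Suppose that $\cd_{rs}(\hyp_\ell)>(rs-1)C$ for all $\ell$. Let $\T_\ell$ be the hypergraph on $V(\hyp_\ell)$ whose edges are the sets $A$ with $\cd_s(\hyp_\ell[A])>(s-1)C$. Then $\cd_r(\T_\ell)>(r-1)C$. Otherwise, $r$ disjoint non-edges of $\T_\ell$ would cover all but at most $(r-1)C$ vertices. Each of them would contain $s$ disjoint independent sets of $\hyp_\ell$ missing at most $(s-1)C$ of its vertices, and these $rs$ sets would miss at most $(r-1)C+r(s-1)C=(rs-1)C$ vertices in all.

Color the tuples of $\hyp_1,\ldots,\hyp_t$ with $C$ colors. By $(S_s)$, each tuple $(A_1,\ldots,A_t)$ of $\T_1,\ldots,\T_t$ contains, coordinatewise, $s$ pairwise disjoint tuples of one color. Assign this color to $(A_1,\ldots,A_t)$. By $(S_r)$, some $r$ pairwise disjoint tuples of $\T_1,\ldots,\T_t$ get the same color, and they contain the required $rs$ tuples.
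\end{proof}

\subsection{The case of a prime rank}
Fix a prime $p$ and let $Z_p$ be the group of $p$th roots of unity. It acts freely, by multiplication, on
$$\Sigma_N=\left\{x\in\mathbb{C}^N:\ |x_1|+\cdots+|x_N|=1,\ \ x_i/|x_i|\in Z_p\mbox{ whenever }x_i\neq0\right\},$$
which is the join of $N$ copies of $Z_p$. We view $x$ as a division of $[0,1]$ into $N$ consecutive intervals. The $i$th interval has length $|x_i|$ and, if $x_i\neq0$, label $x_i/|x_i|$.

\begin{BU}[\cite{BaShSz81,Do83}]
If $N>(p-1)m$, then every continuous map $f:\Sigma_N\to\mathbb{R}^m$ is constant on some orbit.
\end{BU}

This is a standard form of Dold's theorem; see~\cite[Chapter~6]{Ma03}. (Otherwise, centering and normalizing $(f(gx))_{g\in Z_p}$ would map the $(N-2)$-connected space $\Sigma_N$ equivariantly to a free sphere of dimension $(p-1)m-1$.) Taking as coordinates of $f$ the distances to the complements of open sets, and the constant $1$ when a complement is empty, we get the form we need.
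\begin{itemize}
\item[$(*)$] {\em Given $m$ open subsets of $\Sigma_N$, where $N>(p-1)m$, some orbit is contained in each of them that it meets.}
\end{itemize}

In the next lemma, $Z_p$ acts diagonally on $(\Sigma_d)^t$.

\begin{lemma}\label{lem:cover}
Let $C\geq1$ and $d=(p-1)C+1$. Let $U_1,\ldots,U_t$ be open subsets of $\Sigma_d$ such that, for each $\ell$,
\begin{itemize}
\item[(a)] every orbit meets $U_\ell$;
\item[(b)] every point whose orbit lies in $U_\ell$ has at least $p$ nonzero coordinates.
\end{itemize}
If open sets $W_1,\ldots,W_C\subseteq(\Sigma_d)^t$ cover $U_1\times\cdots\times U_t$, then one of them contains an orbit.
\end{lemma}

\begin{proof}
Let $N=(p-1)(t+C-1)+1$. Partition $[N]$ into $t$ {\em private} blocks $P_1,\ldots,P_t$ of size $p-1$ and a {\em shared} block $S$, so that $|S\cup P_\ell|=d$. For $x\in\Sigma_N$, let $\pi_\ell(x)\in\Sigma_d$ be obtained by keeping the coordinates in $S\cup P_\ell$ and rescaling. The map $\pi_\ell$ is continuous and equivariant on the open set where these coordinates are not all zero. Put $\pi=(\pi_1,\ldots,\pi_t)$. Apply $(*)$ to the $t+C-1$ open sets
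$$\pi_1^{-1}(U_1),\ \ldots,\ \pi_t^{-1}(U_t),\qquad\pi^{-1}(W_1),\ \ldots,\ \pi^{-1}(W_{C-1}),$$
and let $x$ be a point of the resulting orbit.

Whenever $\pi_\ell(x)$ is defined, its orbit meets $U_\ell$ by (a), and therefore lies in $U_\ell$. Since $x\neq0$, this happens for at least one $\ell$. As $|P_\ell|<p$, condition (b) then forces $x$ to have a nonzero shared coordinate. Hence every $\pi_\ell(x)$ is defined, and the orbit of $\pi(x)$ lies in $U_1\times\cdots\times U_t$. If this orbit meets some $W_i$ with $i<C$, it lies in $W_i$. If not, it lies in $W_C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
Let $d=(p-1)C+1$, and place the vertices of $\hyp_\ell$ at distinct points of $(0,1)$. For $y\in\Sigma_d$, let $X_\ell(y)$ be the set of those vertices that lie in the interior of an interval of $y$ with label $1$. For each vertex $v$, the condition $v\in X_\ell(y)$ is open in $y$. So the set
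$$U_\ell=\{y\in\Sigma_d:\ X_\ell(y)\mbox{ contains an edge of }\hyp_\ell\}$$
is open. The $p$ sets $X_\ell(gy)$, $g\in Z_p$, are pairwise disjoint, and they miss only vertices located at the $d-1$ cuts. Since $d-1<\cd_p(\hyp_\ell)$, one of them contains an edge, which gives (a). If they all contain an edge, then all $p$ labels occur in $y$, which gives (b).

Let $W_i$ be the set of points $(y_1,\ldots,y_t)$ for which some tuple $(e_1,\ldots,e_t)$ of color $i$ satisfies $e_\ell\subseteq X_\ell(y_\ell)$ for all $\ell$. The sets $W_1,\ldots,W_C$ are open and cover $U_1\times\cdots\times U_t$. By Lemma~\ref{lem:cover}, some $W_i$ contains an orbit. The $p$ points of this orbit provide $p$ pairwise disjoint tuples of color $i$.
\end{proof}

\section{Extension to the alternation number}\label{sec:alt}

\subsection{The stronger bound}
A family of pairwise disjoint subsets of a linearly ordered set is {\em alternating} if no two consecutive elements of its union lie in the same member. For a hypergraph $\hyp$ with linearly ordered vertices, let $\ad_r(\hyp)$ be the least number of vertices left uncovered by an alternating family of $r$ independent sets. The {\em alternation number} $\alt_r(\hyp)$ of Alishahi and Hajiabolhassan~\cite{AlHa15} is the minimum of $|V(\hyp)|-\ad_r(\hyp)$ over all orders. Since $\ad_r(\hyp)\geq\cd_r(\hyp)$, the next result strengthens Theorem~\ref{thm:main}.

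\begin{theorem}[Hajiabolhassan and Meunier~\cite{HaMe16}]\label{thm:alt}
For every integer $r\geq2$ and all hypergraphs $\hyp_1,\ldots,\hyp_t$ with no empty edge,
$$\chi\left(\KG^r(\hyp_1)\times\cdots\times\KG^r(\hyp_t)\right)\geq\frac{1}{r-1}\min_{\ell\in[t]}\left(|V(\hyp_\ell)|-\alt_r(\hyp_\ell)\right).$$
\end{theorem}

Lemma~\ref{lem:cover} is used unchanged. We need a new way to read subsets of vertices from a point of $\Sigma_d$, and a new way to obtain condition (b).

\subsection{Two lemmas}
Let $G_1,\ldots,G_n$ be subsets of $\Sigma_d$, each having pairwise disjoint translates under $Z_p$. They associate with each $y\in\Sigma_d$ a word $w(y)$: for $v=1,\ldots,n$ in turn, write the letter $g\in Z_p$ such that $y\in gG_v$, if there is one. Multiplying $y$ by $h\in Z_p$ multiplies every letter by $h$. A {\em run} of a word is a maximal block of equal consecutive letters.

For $p=2$, the first lemma is Gale's lemma in the alternating form used in~\cite{AlHa18}. The fact about subwords in its proof also underlies the labelings in~\cite{Me11,AlHa15}.

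\begin{lemma}\label{lem:gale}
For all $n\geq d\geq1$, there are open sets $G_1,\ldots,G_n\subseteq\Sigma_d$, each with pairwise disjoint translates, such that every word $w(y)$ has at least $n-d+1$ runs.
\end{lemma}

\begin{proof}
For $n=d$, let $G_v$ be the set of $y$ such that $y_v$ is a positive real number. Suppose now that $G_1,\ldots,G_n$ are constructed. Let $F$ be the set of $y$ such that $w(y)$ has exactly $n-d+1$ runs and ends with the letter $1$. The translates of $F$ are pairwise disjoint.

The set $F$ is closed. Indeed, let $y$ be in its closure. Since the $G_v$ are open, $w(y)$ is a subword of $w(y')$ for some $y'\in F$. Now $w(y)$ has at least $n-d+1$ runs, so it meets every run of $w(y')$. The two words thus have the same number of runs and the same last letter.

Fix $\omega\neq1$ in $Z_p$. By compactness, $\omega F$ has an open neighborhood $G_{n+1}$ with pairwise disjoint translates. If $w(y)$ has only $n-d+1$ runs and ends with $g$, then $y\in gF\subseteq g\omega^{-1}G_{n+1}$. The new letter $g\omega^{-1}$ then starts a new run.
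\end{proof}

\begin{lemma}\label{lem:shrink}
Every open set $U\subseteq\Sigma_d$ satisfying {\rm(a)} has an open subset satisfying {\rm(a)} and {\rm(b)}.
\end{lemma}

\begin{proof}
The translates of $U$ cover $\Sigma_d$. Subdivide the simplicial complex $\Sigma_d$ barycentrically until the open star of each vertex lies in one of them. From each orbit of vertices, choose one vertex whose open star lies in $U$. The union $U'$ of the chosen stars satisfies (a).

Suppose that the orbit of $y$ lies in $U'$. For each $g\in Z_p$, the smallest simplex containing $y$ has a vertex $z_g$ such that $gz_g$ is chosen. The $z_g$ are distinct, because the action is free and only one vertex is chosen in each orbit. This simplex therefore has dimension at least $p-1$. So $y$ is outside the $(p-2)$-skeleton of the original complex, which is the set of points with fewer than $p$ nonzero coordinates.
\end{proof}

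\subsection{Proof of the stronger bound}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $(S'_r)$ be the statement $(S_r)$ for ordered hypergraphs, with $\ad_r$ in place of $\cd_r$. Ordering each $\hyp_\ell$ so as to maximize $\ad_r(\hyp_\ell)$, we see as in Section~\ref{sec:main} that it suffices to prove $(S'_r)$.

Let first $r=p$ be prime, put $d=(p-1)C+1$, and identify the ordered set $V(\hyp_\ell)$ with $[n_\ell]$. We have $n_\ell\geq\ad_p(\hyp_\ell)\geq d$. Take the sets $G_v$ of Lemma~\ref{lem:gale} for $n=n_\ell$, and let $X_\ell(y)=\{v:\,y\in G_v\}$. The condition $v\in X_\ell(y)$ is open in $y$, and the sets $X_\ell(gy)$, $g\in Z_p$, are pairwise disjoint. Keeping one vertex from each run of $w(y)$ shrinks these $p$ sets to an alternating family that misses at most $d-1<\ad_p(\hyp_\ell)$ vertices. So one of them contains an edge. Thus the open set of points $y$ for which $X_\ell(y)$ contains an edge satisfies (a). By Lemma~\ref{lem:shrink}, it has an open subset $U_\ell$ satisfying (a) and (b). The last paragraph of the proof of Lemma~\ref{lem:prime} now applies word for word, and proves $(S'_p)$.

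For composite ranks, we show that $(S_r)$ and $(S'_s)$ imply $(S'_{rs})$. Repeat the proof of Lemma~\ref{lem:nonprime}, taking as edges of $\T_\ell$ the sets $A$ with $\ad_s(\hyp_\ell[A])>(s-1)C$ for the induced order. The only new point is that $r$ alternating families lying in pairwise disjoint sets together form an alternating family. This holds because two consecutive elements of the whole union that lie in the same member are also consecutive in the union of that member's own family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbAlTa18}
R.~Abyazi Sani, M.~Alishahi, and A.~Taherkhani, \emph{Coloring properties of categorical product of general Kneser hypergraphs}, Ars Math. Contemp. \textbf{15} (2018), 113--126.

\bibitem{AlHa15}
M.~Alishahi and H.~Hajiabolhassan, \emph{On the chromatic number of general Kneser hypergraphs}, J. Combin. Theory Ser. B \textbf{115} (2015), 186--209.

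\bibitem{AlHa18}
M.~Alishahi and H.~Hajiabolhassan, \emph{A generalization of Gale's lemma}, arXiv:1607.08780.

\bibitem{Al87}
N.~Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{AlFrLo86}
N.~Alon, P.~Frankl, and L.~Lov\'asz, \emph{The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. \textbf{298} (1986), 359--370.

\bibitem{BaShSz81}
I.~B\'ar\'any, S.~B. Shlosman, and A.~Sz\H{u}cs, \emph{On a topological generalization of a theorem of Tverberg}, J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

\bibitem{DaKaVo}
H.~R. Daneshpajouh, R.~Karasev, and A.~Volovikov, \emph{Hedetniemi's conjecture from the topological viewpoint}, arXiv:1806.04963.

\bibitem{Do83}
A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{DoWa80}
W.~D\"orfler and D.~A. Waller, \emph{A category-theoretical approach to hypergraphs}, Arch. Math. \textbf{34} (1980), 185--192.

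\bibitem{HaMe16}
H.~Hajiabolhassan and F.~Meunier, \emph{Hedetniemi's conjecture for Kneser hypergraphs}, J. Combin. Theory Ser. A \textbf{143} (2016), 42--55; arXiv:1410.3021.

\bibitem{Ha24}
I.~Haviv, \emph{The chromatic number of Kneser hypergraphs via consensus division}, ITCS 2024, LIPIcs \textbf{287}, 60:1--60:17; arXiv:2311.09016.

\bibitem{Kr92}
I.~K\v{r}\'i\v{z}, \emph{Equivariant cohomology and lower bounds for chromatic numbers}, Trans. Amer. Math. Soc. \textbf{333} (1992), 567--577; correction, ibid. \textbf{352} (2000), 1951--1952.

\bibitem{Ma03}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, Berlin, 2003.

\bibitem{Me11}
F.~Meunier, \emph{The chromatic number of almost stable Kneser hypergraphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1820--1828.

\bibitem{Sh19}
Y.~Shitov, \emph{Counterexamples to Hedetniemi's conjecture}, Ann. of Math. (2) \textbf{190} (2019), 663--667.

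\bibitem{Zh92}
X.~Zhu, \emph{On the chromatic number of the products of hypergraphs}, Ars Combin. \textbf{34} (1992), 25--31.

\bibitem{Zi02}
G.~M. Ziegler, \emph{Generalized Kneser coloring theorems with combinatorial proofs}, Invent. Math. \textbf{147} (2002), 671--691.

\end{thebibliography}

\end{document}
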